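\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\typ}{^{\mathrm{typ}}}

\begin{document}

\title{A counting proof of the concentration of adjacency matrices and
Laplacians of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Oliveira says that, once expected degrees are at least
logarithmic, the adjacency matrix and the Laplacian of a random graph with
independent edges are close in spectral norm to those of the weighted graph
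of edge probabilities. The theorem is usually deduced from a concentration
inequality for sums of noncommuting matrices.

We prove it, with its original constants, by a one-paragraph count of walks
and Markov's inequality. The count only records whether each step uses a new
edge or an old one. It also controls the degrees, so even the scalar
Chernoff bound is not needed.

The matrix Freedman inequality, which was Oliveira's main tool, plays no
part in this argument. We give a separate short proof of it that uses
neither the Golden--Thompson inequality nor Lieb's concavity theorem.
\end{abstract}

\section{Introduction}

Spectral arguments about random graphs often start from the following
question.

\begin{question}
The edges of a graph are sampled independently, each with its own
probability. How far are the matrices of the sampled graph from the matrices
that one computes from the probabilities themselves?
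\end{question}

Oliveira \cite{Oliveira} gave an answer that depends on the probabilities
only through the smallest and the largest expected degree.

\begin{theorem}[\cite{Oliveira}, loosely stated]\label{thm:intro}
Take a random graph with $n$ vertices and independent edges, and let $d$ and
$\Delta$ be its smallest and largest expected degrees. Write $A$, $\sL$ for
its adjacency matrix and Laplacian, and $A\typ$, $\sL\typ$ for those of the
weighted graph of edge probabilities. For a large enough constant $C$, each
of the following holds with high probability:
\begin{align*}
\|A-A\typ\|&=O\big(\sqrt{\Delta\ln n}\big)&&\text{if }\Delta\geq C\ln n,\\
\|\sL-\sL\typ\|&=O\big(\sqrt{(\ln n)/d}\big)&&\text{if }d\geq C\ln n.
\end{align*}
\end{theorem}

The purpose of this paper is to give a simpler proof of the quantitative
form of this result, which is Theorem~\ref{thm:main} below.

The known proofs are of two kinds. Those of the first kind view $A-A\typ$ as
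a sum of independent matrices, one per edge, and apply a general theorem on
such sums. The application is short, but the general theorem carries the
difficulty. Oliveira derived his from the Golden--Thompson inequality, by
the method of Ahlswede and Winter \cite{AW}. Tropp
\cite{TroppUser,TroppFreedman} obtained sharper ones from Lieb's concavity
theorem, and Chung and Radcliffe \cite{CR} used a matrix Chernoff inequality
to improve the constants in Theorem~\ref{thm:intro}. One can also use
exchangeable pairs and a mean value trace inequality \cite{MJCFT}, or
symmetrization and a matrix Khintchine inequality \cite{TroppElementary}.
The last reference bounds the expected norm and leaves the tail to a further
concentration inequality.

Proofs of the second kind use the independence of the entries, with the aim
of removing the factor $\sqrt{\ln n}$. Lu and Peng \cite{LP} achieve this
for the adjacency matrix when $\Delta\gg\ln^4n$, through Vu's refinement
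\cite{Vu} of the F\"uredi--Koml\'os enumeration of walks \cite{FK}.
Logarithmic degrees are reached by comparison with Gaussian matrices
\cite{BvH} or by way of the nonbacktracking matrix \cite{BBK}. These
arguments give more than we do for the adjacency matrix, and they are
considerably longer.

\subsection{A concentration inequality for independent entries}

Our observation is that, if one keeps the factor $\sqrt{\ln n}$, the trace
method needs almost no combinatorics. It gives the following inequality.

\begin{theorem}\label{thm:tool}
Let $X$ be a random real symmetric $n\times n$ matrix whose entries
$X_{ij}$, $i\leq j$, are independent, have mean zero and satisfy
$|X_{ij}|\leq1$. Put $v_i\equiv\sum_j\Ex{X_{ij}^2}$ and let
$1\leq u\leq v$. Then:
\begin{align}
\Pr{\|X\|\geq4\sqrt{vu}}&\leq n\,e^{-u}
&&\text{if }\max_i v_i\leq v,\label{eq:norm}\\
\Pr{\Big|\sum\nolimits_jX_{ij}\Big|\geq4\sqrt{vu}}&\leq e^{-u}
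&&\text{if }v_i\leq v.\label{eq:row}
\end{align}
\end{theorem}

Here is the idea. A walk of length $2k$ contributes to $\Ex{\tr X^{2k}}$
only if it uses at most $k$ distinct edges. A step along a new edge costs a
factor $v$, and a step along an old edge costs a factor $k$. There are $4^k$
ways to label the steps new or old, so $\Ex{\tr X^{2k}}\leq n(4kv)^k$ for
$k\leq v$.

Bounds of this form follow from the matrix Bernstein inequality
\cite{TroppUser}, and the ingredients of our proof have precedents. Sorting
the steps of a walk by type goes back to \cite{FK}, and a rough count that
loses a logarithm for Wigner matrices appears in \cite[Section 2.3]{Tao}.
Weighting walks by products of variances is done in \cite{LP}. The closest
argument we know is that of Hsieh, Kothari and Mohanty
\cite[Section 2]{HKM}, who use the same new/old encoding for reweighted
Kikuchi matrices in their proof of the hypergraph Moore bound. What we add
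is that this encoding, weighted by variances, handles arbitrary edge
probabilities, treats norms and degrees together, and yields the whole of
Oliveira's theorem with its constants. The passage from these estimates to
the Laplacian follows \cite{Oliveira}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:graphs} states the
main theorem and deduces it from Theorem~\ref{thm:tool}, which is proven in
Section~\ref{sec:count}. The proof of the main theorem ends there, and it
quotes no result from the papers above. Section~\ref{sec:freedman} is an
independent complement on the matrix Freedman inequality, and
Section~\ref{sec:final} has two closing comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices}

We write $[n]\equiv\{1,\dots,n\}$ and use $\|\cdot\|$ for the Euclidean norm
and for the operator norm it induces. For Hermitian $B$, the largest
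eigenvalue is $\lambda_{\max}(B)$, and the spectral theorem gives
$\|B\|=\max_{\|x\|=1}|x^*Bx|$ and $\|B\|^{2k}\leq\tr B^{2k}$ for integers
$k\geq1$.

\subsection{Graphs}

A weighted graph on $[n]$ is given by its adjacency matrix $A$, which is
symmetric with non-negative entries. Loops are allowed, and the degree of
$i$ is $\deg(i)\equiv\sum_jA_{ij}$. Let $T$ be diagonal with
$T_{ii}=\deg(i)^{-1/2}$, or $T_{ii}=0$ when $\deg(i)=0$. The Laplacian is
$\sL\equiv I-N$, where $N\equiv TAT$. We will use the standard fact that
\begin{equation}\label{eq:N}
\|N\|\leq1.
\end{equation}
Indeed, if $x\in\R^n$ and $y=Tx$, then
\[
|x^*Nx|\leq\sum_{i,j}A_{ij}\,\frac{y_i^2+y_j^2}{2}
=\sum_i\deg(i)\,y_i^2\leq\|x\|^2.
\]

\section{Concentration of the two graph matrices}\label{sec:graphs}

Fix $n\geq2$ and a symmetric function ${\bf p}:[n]^2\to[0,1]$. Let $A$ be
the symmetric $0/1$ matrix whose entries $A_{ij}$, $i\leq j$, are
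independent with means ${\bf p}(i,j)$, and let $A\typ\equiv\Ex{A}$. The
corresponding Laplacians are $\sL=I-N$ and $\sL\typ=I-N\typ$. Set
\[
D_i\equiv\sum_jA_{ij},\qquad d_i\equiv\sum_j{\bf p}(i,j),\qquad
d\equiv\min_id_i,\qquad\Delta\equiv\max_id_i.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $0<\delta\leq1/2$. If $\Delta\geq\ln(n/\delta)$, then
\[
\Pr{\|A-A\typ\|\leq4\sqrt{\Delta\ln(n/\delta)}}\geq1-\delta.
\]
If $d>0$, then
\[
\Pr{\|\sL-\sL\typ\|\leq14\sqrt{\frac{\ln(2n/\delta)}{d}}}\geq1-\delta.
\]
\end{theorem}

Theorem 3.1 of \cite{Oliveira} asserts these two bounds, the second with
$\ln(4n/\delta)$ in place of $\ln(2n/\delta)$, for
$n^{-c}\leq\delta\leq1/2$. Its hypotheses are $\Delta>C(c)\ln n$ and
$d\geq C(c)\ln n$, respectively. In that range of $\delta$ we have
$\ln(n/\delta)\leq(c+1)\ln n$, so Theorem~\ref{thm:main} contains it, with
$C(c)=c+1$.

\subsection{Proof of the main theorem}

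\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $X\equiv A-A\typ$ is as in Theorem~\ref{thm:tool}, and
$v_i\leq d_i$ because $\Ex{X_{ij}^2}\leq{\bf p}(i,j)$. The first assertion
is \eqref{eq:norm} with $v=\Delta$ and $u=\ln(n/\delta)\geq\ln4>1$.

For the second, put $u\equiv\ln(2n/\delta)$ and
$\epsilon\equiv4\sqrt{u/d}$. The bound to be proven is
$\|N-N\typ\|\leq7\epsilon/2$. The left side is at most $2$ by \eqref{eq:N},
so we may assume $\epsilon\leq1$. In particular, $1\leq u\leq d$.

Define $Y_{ij}\equiv d\,X_{ij}/\sqrt{d_id_j}$. Then $|Y_{ij}|\leq1$ and
\[
\sum_j\Ex{Y_{ij}^2}\leq\frac{d}{d_i}\sum_j{\bf p}(i,j)=d.
\]
Apply \eqref{eq:norm} to $Y$ with $v=d$, and \eqref{eq:row} to each row $i$
of $X$ with $v=d_i$. Outside an event of probability at most
$2ne^{-u}=\delta$,
\begin{equation}\label{eq:good}
\|Y/d\|\leq\epsilon\qquad\text{and}\qquad
|D_i/d_i-1|\leq\epsilon\ \text{ for all }i\in[n].
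\end{equation}

Assume \eqref{eq:good} and let $R$ be diagonal with
$R_{ii}=\sqrt{D_i/d_i}$. Then $\|R\|\leq\sqrt2$, and $\|R-I\|\leq\epsilon$
since $|r-1|\leq|r^2-1|$ for $r\geq0$. The $(i,j)$ entry of $RNR$ equals
$A_{ij}/\sqrt{d_id_j}$ (both vanish if $D_iD_j=0$). Hence
$RNR-N\typ=Y/d$, which we rewrite as
\[
N-N\typ=Y/d-(R-I)NR-N(R-I).
\]
By \eqref{eq:N}, the norm of the right side is at most
$(2+\sqrt2)\,\epsilon\leq7\epsilon/2$.
\end{proof}

\section{Counting new and old steps}\label{sec:count}

We now prove Theorem~\ref{thm:tool}, starting with a bound on moments.

\begin{lemma}\label{lem:moments}
Let $X$ be as in Theorem~\ref{thm:tool}, let $i\in[n]$, and let $k$ be an
integer with $1\leq k\leq v$. Then:
\begin{align*}
\Ex{(X^{2k})_{ii}}&\leq(4kv)^k&&\text{if }\max_j v_j\leq v,\\
\Ex{\Big(\sum\nolimits_jX_{ij}\Big)^{2k}}&\leq(4kv)^k&&\text{if }v_i\leq v.
\end{align*}
\end{lemma}

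\begin{proof}
Index the entries of $X$ by edges, that is, by unordered pairs of possibly
equal vertices. The first expectation is the sum of
$\Ex{X_{e_1}\cdots X_{e_{2k}}}$ over all walks
$i=j_0,j_1,\dots,j_{2k}=i$, where $e_s\equiv\{j_{s-1},j_s\}$. Call step $s$
\emph{new} if $e_s\notin\{e_1,\dots,e_{s-1}\}$, and \emph{old} otherwise.
If some edge is used exactly once, the term vanishes by independence. Every
other walk has at most $k$ new steps. Since
$|\Ex{X_e^q}|\leq\Ex{X_e^2}$ for $q\geq2$, its term is at most its
\emph{weight}
\[
\prod_{s\text{ new}}\Ex{X_{e_s}^2}.
\]

Fix $S\subset[2k]$ with $|S|\leq k$. Let $w_s$ be the total weight of the
$s$-step walks from $i$, closed or not, whose set of new steps is
$S\cap[s]$. Thus $w_0=1$.
\begin{itemize}
\item If $s\in S$, then $w_s\leq v\,w_{s-1}$, because the variances of the
edges at $j_{s-1}$ add up to at most $v$.
\item If $s\notin S$, then $w_s\leq k\,w_{s-1}$, because $e_s$ is one of at
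most $k$ earlier edges, and $e_s$ and $j_{s-1}$ determine $j_s$.
\end{itemize}
As $|S|\leq k\leq v$, we get $w_{2k}\leq v^{|S|}k^{2k-|S|}\leq(kv)^k$. There
are at most $4^k$ sets $S$, and the first bound follows.

The second expectation is the sum of $\Ex{X_{e_1}\cdots X_{e_{2k}}}$ over
all sequences $j_1,\dots,j_{2k}$, now with $e_s\equiv\{i,j_s\}$. The same
argument applies with $i$ in place of $j_{s-1}$, and it only involves the
variances in row $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tool}]
Take $k\equiv\lfloor u\rfloor$ and $y\equiv u/k\in[1,2]$. We have
$e^y\leq4y$, since this holds at $y=1$ and $y=2$ and the exponential is
convex. By Markov's inequality and Lemma~\ref{lem:moments},
\[
\Pr{\|X\|\geq4\sqrt{vu}}\leq\frac{\Ex{\tr X^{2k}}}{(16vu)^k}
\leq\frac{n}{(4y)^k}\leq n\,e^{-u}.
\]
The same computation with the second bound of the Lemma gives
\eqref{eq:row}.
\end{proof}

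This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[Comparison with finer counts]
The enumerations in \cite{FK,Vu,LP} classify walks by the vertices they
visit, and must show that most old steps are forced. This is the hard part
of those proofs, and its error terms lead to the condition
$\Delta\gg\ln^4n$ in \cite{LP}. We pay $k$ for every old step. The price is
the factor $\sqrt{\ln n}$, which Theorem~\ref{thm:intro} allows, and the
only constraint left is $k\leq v$, which is its degree hypothesis.
\end{remark}

\section{A complement: the matrix Freedman inequality}\label{sec:freedman}

The argument above bypasses the martingale inequality of \cite{Oliveira}.
Since that inequality has many other uses, we show that it too has a short
proof from first principles. Here $B\preceq B'$ means that $B'-B$ is
positive semi-definite.

\begin{theorem}[{\cite[Theorem 1.2]{Oliveira}}]\label{thm:freedman}
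Let $(Z_i,\sF_i)_{i=0}^n$ be a martingale of $m\times m$ Hermitian matrices
with $Z_0=0$ and $\|Z_i-Z_{i-1}\|\leq M$ almost surely. Put
$W_i\equiv\sum_{j=1}^i\Ex{(Z_j-Z_{j-1})^2\mid\sF_{j-1}}$. If $t,\sigma>0$,
then
\[
\Pr{\lambda_{\max}(Z_n)\geq t,\ \lambda_{\max}(W_n)\leq\sigma^2}
\leq m\,e^{-\frac{t^2}{8\sigma^2+4Mt}}.
\]
\end{theorem}

\subsection{A Taylor bound for the trace exponential}

The next lemma takes the place of the Golden--Thompson inequality, from
which it could also be deduced. We prove it by adding one row and column at
a time. The first step, \eqref{eq:klein}, is a standard inequality of Klein
type (see \cite{Petz}).

\begin{lemma}\label{lem:taylor}
If $H,Y$ are $m\times m$ Hermitian matrices, $s\geq0$ and
$\lambda_{\max}(Y)\leq s$, then
\[
\tr e^{H+Y}\leq\tr\big(e^H(I+Y+e^sY^2)\big).
\]
\end{lemma}

\begin{proof}
Let $P,Q$ be Hermitian of equal size, with eigenvalues
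$\alpha_a,\beta_b\leq h$ and orthonormal eigenvectors $\psi_a,\phi_b$,
respectively. Taylor's theorem gives
\[
e^{\beta_b}\leq e^{\alpha_a}+e^{\alpha_a}(\beta_b-\alpha_a)
+\tfrac12e^h(\beta_b-\alpha_a)^2.
\]
Multiply by $|\psi_a^*\phi_b|^2$ and sum, using
$\tr(f(P)g(Q))=\sum_{a,b}f(\alpha_a)g(\beta_b)|\psi_a^*\phi_b|^2$. The
result is
\begin{equation}\label{eq:klein}
\tr e^Q\leq\tr e^P+\tr\big(e^P(Q-P)\big)+\tfrac12e^h\,\tr\big((Q-P)^2\big).
\end{equation}

Now work in an orthonormal basis where $H$ is diagonal, with entries
$h_1\leq\dots\leq h_m$. Let $Q_r$ be the top left $r\times r$ block of
$H+Y$, and let $P_r$ be block diagonal with blocks $Q_{r-1}$ and $h_r$. (The
block $Q_0$ is empty and $\tr e^{Q_0}=0$.) Because the $h_j$ are in
increasing order, all eigenvalues of $P_r$ and $Q_r$ are at most $h_r+s$.
The matrix $Q_r-P_r$ has the entries of $Y$ in its last row and column and
vanishes elsewhere, so
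\[
\tr\big(e^{P_r}(Q_r-P_r)\big)=e^{h_r}Y_{rr},\qquad
\tr\big((Q_r-P_r)^2\big)\leq2\sum_{j}|Y_{rj}|^2=2(Y^2)_{rr}.
\]
Therefore \eqref{eq:klein} with $h=h_r+s$ yields
\[
\tr e^{Q_r}\leq\tr e^{Q_{r-1}}+e^{h_r}\big(1+Y_{rr}+e^s(Y^2)_{rr}\big).
\]
Summing over $r\in[m]$ proves the Lemma.
\end{proof}

\subsection{The proof}

We use the same supermartingale as \cite{Oliveira}.

\begin{proof}[Proof of Theorem~\ref{thm:freedman}]
Rescale so that $M=1$. Put $s\equiv t/(4\sigma^2+4t)\leq1/4$ and
$H_i\equiv sZ_i-2s^2W_i$. Fix $i\in[n]$. The matrix $V\equiv W_i-W_{i-1}$ is
$\sF_{i-1}$-measurable and $0\preceq V\preceq I$. Hence
\[
Y\equiv H_i-H_{i-1}=s(Z_i-Z_{i-1})-2s^2V
\]
has $\lambda_{\max}(Y)\leq s$. The cross terms in $Y^2$ have conditional
mean zero, so
\[
\Ex{Y+e^sY^2\mid\sF_{i-1}}=-2s^2V+e^s(s^2V+4s^4V^2)\preceq0,
\]
where we used $V^2\preceq V$ and $e^s(1+4s^2)\leq\frac54e^{1/4}<2$. Since
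$e^{H_{i-1}}$ is positive definite and $\sF_{i-1}$-measurable,
Lemma~\ref{lem:taylor} gives
$\Ex{\tr e^{H_i}\mid\sF_{i-1}}\leq\tr e^{H_{i-1}}$. Consequently
$\Ex{\tr e^{H_n}}\leq m$.

On the event in the Theorem,
\[
\ln\tr e^{H_n}\geq\lambda_{\max}(H_n)\geq st-2s^2\sigma^2
=\frac{t^2(2\sigma^2+4t)}{(4\sigma^2+4t)^2}\geq\frac{t^2}{8\sigma^2+4t},
\]
because $(2\sigma^2+4t)(8\sigma^2+4t)=(4\sigma^2+4t)^2+8\sigma^2t$. Markov's
inequality finishes the proof.
\end{proof}

\section{Final remarks}\label{sec:final}

\noindent\emph{Applications.} The results of \cite{Oliveira} on bond
percolation and on inhomogeneous random graphs use matrix concentration only
through the main theorem. The count in Section~\ref{sec:count} can therefore
replace the martingale inequality in those applications as well.

\medskip

\noindent\emph{Sharper bounds.} We have aimed at the statements of
\cite{Oliveira} and have not optimized constants. Better constants are
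available in \cite{CR} for graph matrices and in \cite{TroppFreedman} for
martingales. For bounds on the adjacency matrix without the factor
$\sqrt{\ln n}$, see \cite{LP,BvH,BBK}.

\end{document}
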